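\documentclass[12pt,oneside]{article}

\usepackage{amssymb,amsmath,amsfonts}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newenvironment{proof}
{\begin{trivlist} \item \textsc{Proof:}~}{\hfill $\Box$\end{trivlist}}

\newcommand{\st}{\operatorname{st}}
\newcommand{\ma}{\mathfrak{m}}
\newcommand{\bk}{\boldsymbol{k}}
\newcommand{\kind}{\boldsymbol{k}_{\mathrm{ind}}}
\newcommand{\Sf}{\Sigma_{\mathrm{fun}}}
\newcommand{\B}{\mathcal{B}}

\begin{document}

\title{A short proof of the criterion for\\ o-minimality of residue fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $V$ be a proper convex subring of an o-minimal field $R$.
Ma\v{r}\'{i}kov\'{a} proved that the residue field, with the structure
induced from $R$, is o-minimal if and only if $(R,V)$ satisfies the
first-order scheme $\Sigma(1)$, if and only if it satisfies $\Sigma(n)$
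for all $n$. We give a short, self-contained proof. The passage from
$\Sigma(1)$ to $\Sigma(n)$ takes one application of definable choice to a
distance function, followed by one-variable calculus.
\end{abstract}

\section{Introduction}

We fix an o-minimal expansion $R$ of a real closed field and a convex
subring $V\neq R$. Its maximal ideal $\ma$ is nonzero, and we call the
elements of $\ma$ \emph{infinitesimal}. We write $\bk=V/\ma$, and $\st$
for the residue map, acting coordinatewise on tuples. The structure $\kind$
is the ordered field $\bk$ with a predicate for $\st X:=\st(X\cap V^n)$, for
every $n$ and every definable $X\subseteq R^n$. When no structure is named,
definability refers to $R$, with parameters.

\smallskip\noindent
Our notation is as follows. Put $I:=[-1,1]\subseteq R$. The fiber of
$X\subseteq R^{1+n}$ over $t\in R$ is $X(t):=\{x:\,(t,x)\in X\}$. We use the
norm $|x|:=|x_1|+\dots+|x_n|$, and for definable $Y\subseteq I^n$ the
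truncated distance
$$d(x,Y):=\inf\big(\{1\}\cup\{|x-y|:\;y\in Y\}\big).$$
Whether or not $Y$ is empty, $d(\cdot,Y)$ is $1$-Lipschitz, and for $x\in I^n$,
\begin{equation}\label{dist}
\st x\in\st Y\iff d(x,Y)\in\ma .
\end{equation}
The letter $\epsilon$, with or without subscript, ranges over $\ma^{>0}$.
A quantity depending on $\epsilon$ is \emph{eventually constant} if, for some
$\epsilon_0$, it takes the same value at all $\epsilon\geq\epsilon_0$.

\smallskip\noindent
The conditions on $(R,V)$ that concern us come from \cite{std,tri}:
\begin{trivlist}
\item $\Sigma(n)$: for each definable $X\subseteq I^{1+n}$, the set
$\st X(\epsilon)$ is eventually constant.
\item $\Sigma$: the condition $\Sigma(n)$ holds for all $n$.
\end{trivlist}
We reprove the main result of \cite{res}:

\begin{theorem}[Ma\v{r}\'{i}kov\'{a}]\label{main}
For any $(R,V)$ as above, these three statements are equivalent:
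\begin{enumerate}
\item $\kind$ is o-minimal;
\item $(R,V)\models\Sigma(1)$;
\item $(R,V)\models\Sigma$.
\end{enumerate}
\end{theorem}
The original proof is spread over three papers. The implication
$3\Rightarrow1$ is obtained in \cite{std} from a cell decomposition theorem
for $\kind$, and $1\Rightarrow2$ is due to van den Dries and
Ma\v{r}\'{i}kov\'{a} \cite{tri}. The subject of \cite{res} is
$2\Rightarrow3$. There it is reduced to families of curves, which are moved
into the plane by a Lipschitz decomposition and then studied as level curves,
by means of trivialization and invariance of domain. The later papers
\cite{mc,qe} quote the theorem from \cite{res}, and we know of no other proof.

Sections \ref{lip} and \ref{sigma} prove $2\Rightarrow3$ for all $n$ at once,
with none of these tools. In place of the sets $X(t)$ we study the functions
$d(\cdot,X(t))$. These are all $1$-Lipschitz on the same cube, so the topology
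of $X(t)$ plays no role. Section \ref{omin} gives short proofs of the other
two implications, with an induction on dimension replacing the cell
decomposition of \cite{std}. Thus we assume no result about pairs $(R,V)$.
From o-minimality we need only definable choice, the $C^1$ monotonicity
theorem, the mean value theorem, and the formula for the dimension of fibers;
see Chapters 3, 4, 6 and 7 of \cite{book}.

\smallskip\noindent
Controlling a definable family by a curve of extremal points is a known
device. It goes back at least to Kurdyka's work on gradients \cite{kur}, and
\cite{res} itself uses a curve on which a gradient is smallest. Closest to our
Lemma \ref{key} are the ``talweg'' estimate of Daniilidis and Drusvyatskiy for
definable set-valued maps over the reals \cite[Theorem 4.4]{dd}, and the bound
on partial derivatives in the proof of the Pila--Wilkie theorem
\cite[Lemma 6.2]{bd}. What we add is a version of this device that works
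modulo $\ma$, and its application to distance functions.

\section{Lipschitz families of definable functions}\label{lip}

\begin{definition}
An interval $(a,b)\subseteq(0,1)$ of $R$ is \emph{straddling} if $a\in\ma$
and $b>\ma$.
\end{definition}
A straddling interval contains all sufficiently large infinitesimals and all
sufficiently small $t>\ma$. Two straddling intervals intersect in a straddling
interval. If finitely many points are removed from a straddling interval, then
one of the remaining pieces is straddling. So o-minimality gives:
\begin{enumerate}
\item[(O)] If a definable subset of $(0,1)$ contains arbitrarily large
infinitesimals, or arbitrarily small $t>\ma$, then it contains a straddling
interval. (Indeed, its complement contains none.)
\item[(M)] Every definable function $(0,1)\to R$ is $C^1$ and weakly monotone
on some straddling interval.
\end{enumerate}
Applying $\Sigma(1)$ to graphs of functions yields the following condition,
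which is all we use of $\Sigma(1)$.
\begin{trivlist}
\item $\Sf$: for each definable $g\colon(0,1)\to I$, the element
$\st g(\epsilon)$ is eventually constant.
\end{trivlist}

The next lemma makes $\Sf$ uniform in a Lipschitz parameter $x$. The idea is
to choose, at each time $t$, a point $\gamma(t)$ at which $f$ changes almost as
fast as anywhere else. This rate of change is at most the speed of the curve
$t\mapsto(f(t,\gamma(t)),\gamma(t))$, and $\Sf$ says that this curve eventually
moves only infinitesimally. Since the rates might be unbounded, we first cap
them at $1/t$, and then check that the cap is not reached.

\begin{lemma}\label{key}
Assume $\Sf$. Let $f\colon(0,1)\times I^n\to I$ be definable, with
$|f(t,x)-f(t,y)|\leq|x-y|$ for all $t,x,y$. Then there is $\epsilon_0$ such
that $f(\epsilon,y)-f(\epsilon_0,y)\in\ma$ for all $\epsilon\geq\epsilon_0$ and
all $y\in I^n$.
\end{lemma}

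\begin{proof}
For $t\in(0,1)$ and $x\in I^n$ put
$$v(t,x):=\limsup_{s\to t}\frac{|f(s,x)-f(t,x)|}{|s-t|}
\;\in\;R^{\geq0}\cup\{\infty\}.$$
For each $t$, either $v(t,\cdot)$ takes a value $\geq1/t$, or it has a supremum
in $R$. Hence definable choice gives a definable map
$\gamma=(\gamma_1,\dots,\gamma_n)\colon(0,1)\to I^n$ such that for each $t$,
\begin{equation}\label{choice}
v(t,\gamma(t))\geq1/t\qquad\text{or}\qquad
v(t,y)\leq v(t,\gamma(t))+1\ \text{ for all }y\in I^n.
\end{equation}
Put $\gamma_0(t):=f(t,\gamma(t))$. By (M), the functions
$\gamma_0,\dots,\gamma_n$ are $C^1$ and weakly monotone on a straddling
interval $U$. Let $h:=\pm\gamma_0\pm\dots\pm\gamma_n$, with signs that make each
term nondecreasing on $U$. For $s,t\in U$, inserting $f(s,\gamma(s))$ gives
$$|f(s,\gamma(t))-f(t,\gamma(t))|
\leq|\gamma(t)-\gamma(s)|+|\gamma_0(s)-\gamma_0(t)|=|h(s)-h(t)|,$$
and therefore
\begin{equation}\label{speed}
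v(t,\gamma(t))\leq h'(t)\qquad\text{for }t\in U.
\end{equation}

By $\Sf$, applied to each $\gamma_i$, the element $\st h(\epsilon)$ is
eventually constant. So for all sufficiently large $\epsilon$, the mean value
theorem gives $\xi\in(\epsilon,2\epsilon)$ with
$$0\leq\xi h'(\xi)\leq2\big(h(2\epsilon)-h(\epsilon)\big)\in\ma .$$
Thus $h'(\xi)<1/\xi$ for arbitrarily large infinitesimals $\xi$. By (O) we can
shrink $U$, keeping it straddling, so that $h'(t)<1/t$ on $U$. Now
(\ref{speed}) excludes the first alternative in (\ref{choice}), and we get
$$v(t,y)\leq h'(t)+1\qquad\text{for all }t\in U\text{ and }y\in I^n.$$

Fix $y\in I^n$. Since $v(\cdot,y)$ is finite on $U$, the function $f(\cdot,y)$
is continuous on $U$. Outside a finite set it is differentiable, and its
derivative has absolute value $v(t,y)$. So both functions $h(t)+t\pm f(t,y)$
are nondecreasing on $U$, that is,
$$|f(t,y)-f(s,y)|\leq h(t)-h(s)+t-s\qquad\text{for }s\leq t\text{ in }U.$$
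Neither $h$ nor $U$ depends on $y$. Hence any $\epsilon_0\in U$ from which on
$\st h(\epsilon)$ is constant is as required.
\end{proof}

\section{From $\Sigma(1)$ to $\Sigma$}\label{sigma}

\begin{theorem}\label{funsigma}
$\Sf\Rightarrow\Sigma$. In particular, $\Sigma(1)\Rightarrow\Sigma$.
\end{theorem}

\begin{proof}
Given a definable $X\subseteq I^{1+n}$, apply Lemma \ref{key} to
$f(t,x):=d(x,X(t))$. For $\epsilon\geq\epsilon_0$ and $x\in I^n$ we have
$f(\epsilon,x)\in\ma$ if and only if $f(\epsilon_0,x)\in\ma$. By (\ref{dist}),
this says that $\st X(\epsilon)=\st X(\epsilon_0)$.
\end{proof}

\section{O-minimality of the residue field}\label{omin}

At this point Theorem \ref{main} follows from \cite{std,tri}, just as it does
in \cite{res}. We prove the two remaining implications directly. The first is
a one-variable form of the argument in \cite[Section 2]{tri}.

\begin{lemma}\label{necessary}
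If $\kind$ is o-minimal, then $\Sf$ holds.
\end{lemma}

\begin{proof}
Let $g\colon(0,1)\to I$ be definable. By (M), and replacing $g$ by $-g$ if
necessary, $g$ is nondecreasing on a straddling interval $U$. The nonempty
bounded set $S:=\{\st g(t):\,t\in U,\ t>\ma\}$ is definable in $\kind$ from the
standard part of the graph of $g|_U$. So $\inf S=\st c$ for some $c\in V$.
Every $t>\ma$ in $U$ satisfies $g(t)+t>c$. By (O), so does some infinitesimal
$\epsilon_0\in U$. For $\epsilon\geq\epsilon_0$, monotonicity now gives
$\st c\leq\st g(\epsilon_0)\leq\st g(\epsilon)\leq\inf S=\st c$.
\end{proof}

The next lemma and its proof are from \cite[Section 2.3]{std}.

\begin{lemma}\label{cap}
Assume $\Sigma$, and let $X,Y\subseteq I^n$ be definable. Then
$\st X\cap\st Y=\st Z$ for some definable $Z\subseteq Y$.
\end{lemma}

\begin{proof}
Put $Z(t):=\{y\in Y:\,d(y,X)\leq t\}$. By (\ref{dist}), $\st X\cap\st Y$ is the
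increasing union of the sets $\st Z(\epsilon)$. By $\Sigma$, it equals one of
them.
\end{proof}

Let $\B_n$ be the boolean algebra of subsets of $\st I^n$ generated by the sets
$\st X$ with definable $X\subseteq I^n$. Under $\Sigma$, Lemma \ref{cap} shows
that its members are the finite unions of differences $\st X\setminus\st Y$.
To handle projections of such differences we define, for $E\subseteq I^{1+n}$,
$$E^+:=\bigcup_{t>\ma}\st E(t)
=\{a\in\bk^n:\;(r,a)\in\st E\text{ for some }r\in\bk^{>0}\}.$$

\begin{lemma}\label{plus}
Assume $\Sigma$. Then $E^+\in\B_n$ for every definable $E\subseteq I^{1+n}$.
\end{lemma}

\begin{proof}
We use induction on the dimension of $X:=\bigcup_tE(t)$. The case
$X=\emptyset$ is trivial, so let $X\neq\emptyset$. Define $g\colon X\to I$ by
$g(x):=\sup\{t:\,(t,x)\in E\}$. Since half of an element $>\ma$ is again
$>\ma$, we have
$$E^+=\st\{x\in X:\;g(x)>\ma\}.$$
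By $\Sigma$, the set $\st g^{-1}(\epsilon)$ is eventually constant, say equal to
$W$. Only finitely many fibers of $g$ have dimension $\dim X$. So we can take
$\epsilon_0$ such that $\st g^{-1}(\epsilon)=W$ for all
$\epsilon\geq\epsilon_0$, and such that $Y:=g^{-1}(\epsilon_0)$ has dimension
less than $\dim X$. A value $g(x)\geq\epsilon_0$ is either $>\ma$ or
infinitesimal, so
$$P:=\st\{x\in X:\;g(x)\geq\epsilon_0\}=E^+\cup W.$$
Hence $E^+=(P\setminus W)\cup(E^+\cap W)$, where $P\setminus W\in\B_n$.
Lemma \ref{cap} gives a definable $F\subseteq I\times Y$ with
$\st F=\st E\cap(\st I\times W)$. Then $E^+\cap W=F^+$, and $F^+\in\B_n$ by the
inductive hypothesis.
\end{proof}

\begin{theorem}\label{sufficient}
If $(R,V)\models\Sigma$, then $\kind$ is o-minimal.
\end{theorem}

\begin{proof}
Let $p$ be the projection that drops the last coordinate, over $R$ or over
$\bk$. For definable $X,Y\subseteq I^{n+1}$, (\ref{dist}) gives
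$$p(\st X\setminus\st Y)=E^+,\qquad\text{where }
E:=\{(d(z,Y),p(z)):\;z\in X\}.$$
So by Lemma \ref{plus}, $p$ maps members of $\B_{n+1}$ to members of $\B_n$.
The algebras $\B_n$ are clearly also closed under cartesian products and
permutations of coordinates.

It remains to pass to unbounded sets, which we do as in \cite{std}. Let $\tau$
be the order isomorphism $x\mapsto x/(1+|x|)$ from $R$, or from $\bk$, onto the
interval $(-1,1)$ of that field, and apply it coordinatewise to tuples. The
cube $Q_n:=\tau(\bk^n)$ belongs to $\B_n$, being the complement in $\st I^n$ of
the standard part of the boundary of $I^n$. Hence the collections
$$\mathcal{S}_n:=\{A\subseteq\bk^n:\;\tau(A)\in\B_n\}$$
are boolean algebras, closed under products, permutations and projections.

For $x\in R$ we have $|\st\tau(x)|<1$ if and only if $x\in V$, and in that case
$\st\tau(x)=\tau(\st x)$. So for every definable $X\subseteq R^n$,
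$$\tau(\st X)=Q_n\cap\st\tau(X),$$
and thus $\st X\in\mathcal{S}_n$. The singletons, the diagonals, the relation
$\leq$, and the graphs of addition and multiplication on $\bk$ all have the
form $\st X$. Therefore every subset of $\bk^n$ definable in $\kind$ belongs to
$\mathcal{S}_n$.

Finally, the standard part of a subinterval of $I$ is a closed interval or a
point. So each member of $\B_1$, and hence each member of $\mathcal{S}_1$, is a
finite union of intervals and points.
\end{proof}

Lemma \ref{necessary} and Theorem \ref{funsigma} give $1\Rightarrow3$ in
Theorem \ref{main}, and Theorem \ref{sufficient} is $3\Rightarrow1$. The
implication $2\Rightarrow3$ is Theorem \ref{funsigma}, and $3\Rightarrow2$ is
trivial. This proves Theorem \ref{main}.

\end{document}
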